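# Why is the boundary of a Siegel disk either tame or indecomposable?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rogers proved that, for a bounded irreducible local Siegel disk, either the inverse of the linearizing map extends continuously to the boundary or the boundary is an indecomposable continuum. We give a short, self-contained proof. It uses one winding number argument, the pigeonhole principle, and the density of the orbits of an irrational rotation.

## 1. Introduction

A rational map $f$ of degree at least two splits the Riemann sphere into its Fatou set, where the iterates form a normal family, and its Julia set. An invariant Fatou component on which $f$ is conformally conjugate to an irrational rotation of the unit disk $\mathbb D$ is called a *Siegel disk*. Douady and Sullivan [D] asked whether such a component must be bounded by a Jordan curve. In 1992 Rogers [R1, R3] found a dichotomy that any counterexample has to obey, and this dichotomy is our subject.

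Its setting requires no map outside the closure of the disk. A *bounded local Siegel disk* $(G,F)$ consists of a bounded simply connected domain $G\subset\mathbb C$ and a continuous map $F\colon\overline G\to\overline G$ such that
$$F(\varphi(z))=\varphi(\lambda z)\qquad(z\in\mathbb D)$$
for some conformal isomorphism $\varphi\colon\mathbb D\to G$ and some $\lambda=e^{2\pi i\theta}$ with $\theta$ irrational. We do not assume that $F$ is injective on $\partial G$. The disk is *irreducible* if no proper closed subset of $\partial G$ separates $\varphi(0)$ from $\infty$. Siegel disks of polynomials are examples.

A *continuum* is a nonempty compact connected set, possibly a point. It is *indecomposable* if it is not the union of two proper subcontinua.

**Theorem 1.1** (Rogers). *For a bounded irreducible local Siegel disk $(G,F)$, exactly one of the following holds:*

1. *$\varphi^{-1}$ extends continuously to $\overline G$, giving a map $\psi\colon\partial G\to S^1=\partial\mathbb D$;*
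2. *$\partial G$ is an indecomposable continuum.*

*In case (1) the fibers of $\psi$ are the impressions of the prime ends, and hence are connected. In case (2) every impression equals $\partial G$.*

Neither case can be sharpened to a Jordan curve. Moeckel [Mo] gave an example of (1) in which $\psi$ is not injective, and Herman [H] gave an example of (2) in which $\partial G$ is a pseudocircle.

The argument also yields the consequences that [R1] states for polynomials. They hold for every bounded irreducible local Siegel disk.

**Corollary 1.2.** *If an arc in $\partial G$ contains the landing points of two distinct internal rays, then $\partial G$ is a Jordan curve. In particular, this is so when $\partial G$ is arcwise connected.*

**Corollary 1.3.** *If $F$ has a periodic point in $\partial G$, then $\partial G$ is indecomposable.*

The only earlier proof of Theorem 1.1 known to us is that of Rogers [R3]. As outlined in [R1], it has three parts. The first is a theorem of Pommerenke and Rodin [PR], which determines the pairs of impressions that meet. The second is a criterion for indecomposability [R2], based on work of Rutt [Ru]. The third is a further analysis of prime ends and indecomposable continua. Jäger and Koropecki [JK] later proved a related theorem for annulus homeomorphisms: on an invariant circloid with decomposable boundary and irrational rotation number, the dynamics is monotonically semiconjugate to the rotation.

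We use none of these results, and we need no structure theory of indecomposable continua. Several ideas are borrowed, however. Moving impressions around by the rotation goes back to [PR]. Detecting indecomposability through a large impression is the theme of [Ru], [R2] and [MR]. Separating the plane by a continuum and two rays is a classical device (see [G, §5] for a recent use), and irreducibility is exploited in a similar way in [JK, §3]. Our comparison with [R3] rests on the outline in [R1], so individual steps below may also occur there.

The shortcut is the following. If two impressions meet, then finitely many impressions cover $\partial G$. One of them must then contain the impressions of a whole arc of prime ends. An iterate of $F$ maps it into itself, and this forces it to be all of $\partial G$.

## 2. The structure of the boundary

Fix a bounded irreducible local Siegel disk $(G,F)$ and put $X=\partial G$. We start with four elementary facts.

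**Impressions.** For $\eta\in S^1$, the *impression* $I(\eta)$ is the set of all limits of sequences $\varphi(z_n)$ with $z_n\in\mathbb D$ and $z_n\to\eta$. This agrees with the usual impression of the prime end $\eta$, but we use only the definition just given. The impressions lie in $X$ and cover it. If $J\subset S^1$ is a point, a closed arc, or the whole circle, then
$$I(J):=\bigcup_{\eta\in J}I(\eta)=\bigcap_{\varepsilon>0}\overline{\varphi\big(\{z\in\mathbb D:\operatorname{dist}(z,J)<\varepsilon\}\big)}$$
is a nested intersection of continua, and so is a continuum. In particular, $X$ and all impressions are continua.

**The action of $F$.** We have
$$F(I(\eta))=I(\lambda\eta),\qquad\text{and hence}\qquad F(X)=X.\tag{$*$}$$
Indeed, let $z_n\to\eta$. If $\varphi(z_n)\to x$, then $\varphi(\lambda z_n)\to F(x)$. Conversely, if $\varphi(\lambda z_n)\to y$, then a subsequence of $\varphi(z_n)$ converges to some $x\in I(\eta)$, and $F(x)=y$.

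**Rays.** The *internal ray* at $\eta$ is $R_\eta=\{\varphi(r\eta):0\le r<1\}$. Its *limit set* $\overline{R_\eta}\cap X$ is a nonempty subset of $I(\eta)$. The ray *lands* if this set is a single point. Since $\iint_{\mathbb D}|\varphi'|^2=\operatorname{area}(G)<\infty$, Fubini's theorem and the Cauchy–Schwarz inequality show that almost every ray has finite length. Thus infinitely many rays land.

**Irreducibility.** Let $U$ be the unbounded component of $\mathbb C\setminus X$. It is disjoint from $\overline G$, and $\partial U$ is a closed subset of $X$ that separates $\varphi(0)$ from $\infty$. Therefore $\partial U=X$.

Call a continuum $K\subset X$ *wide* if there is a nonempty open arc $J\subset S^1$ such that $I(\eta)\subset K$ for every $\eta\in J$. Our first tool contains all the plane topology that we need.

**Lemma 2.1.** *A continuum $K\subset X$ that contains the limit sets of two distinct rays $R_\alpha$ and $R_\beta$ is wide.*

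*Proof.* The set $L=K\cup R_\alpha\cup R_\beta$ is compact and disjoint from $U$. The two rays cut $G$ into two open sectors $W_1,W_2$, which correspond to the two arcs $J_1,J_2$ of $S^1\setminus\{\alpha,\beta\}$.

Suppose that $K$ is not wide. For $i=1,2$, choose $\eta_i\in J_i$ and $x_i\in I(\eta_i)\setminus K$. Then $x_i\notin L$, so some open disk $D_i$ about $x_i$ misses $L$. This disk meets $W_i$ because $x_i\in I(\eta_i)$, and it meets $U$ because $x_i\in X=\partial U$. Hence
$$\Omega=W_1\cup D_1\cup U\cup D_2\cup W_2$$
is a connected open set that misses $L$.

Take a short smooth arc from $W_1$ to $W_2$ that crosses $R_\alpha$ transversally at $q=\varphi(\alpha/2)$ and has no other point in $L$. Join its ends by a path in $\Omega$. The resulting closed curve $\gamma$ meets $L$ only in this one crossing. Its winding numbers about points of $R_\alpha$ just before and just after $q$ therefore differ by one.

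On the other hand, $L\setminus\{q\}$ is connected, because both components of $(R_\alpha\cup R_\beta)\setminus\{q\}$ accumulate on the continuum $K$. Since $\gamma$ misses $L\setminus\{q\}$, its winding number is constant on that set. This is a contradiction. ∎

The second tool lets us pass between wide continua and finite covers of $X$.

**Lemma 2.2.**

(a) *If $X$ is the union of finitely many continua, then one of them is wide.*

(b) *If $K$ is wide and $m\ge1$, then $X=K\cup F^m(K)\cup\dots\cup F^{Nm}(K)$ for some $N$.*

*Proof.* (a) Infinitely many rays land, so two of them land in the same continuum. Apply Lemma 2.1.

(b) Let $K$ contain the impressions of the open arc $J$. By $(*)$, $F^{km}(K)$ contains the impressions of the arc $\lambda^{km}J$. As $\lambda^m$ is not a root of unity, these arcs, for $k\ge0$, cover $S^1$. By compactness, finitely many of them suffice. ∎

**Theorem 2.3.** *If $I(\alpha)\cap I(\beta)\ne\emptyset$ for some $\alpha\ne\beta$, then $X$ is indecomposable and every impression equals $X$.*

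*Proof.* The continuum $I(\alpha)\cup I(\beta)$ is wide by Lemma 2.1. By Lemma 2.2(b) and $(*)$, $X$ is the union of finitely many impressions. By Lemma 2.2(a), one of these, say $I(\eta)$, is wide.

The forward orbit of $\eta$ enters every nonempty open arc. So for each wide continuum $K$ there is an $m\ge1$ with
$$F^m(I(\eta))=I(\lambda^m\eta)\subset K.\tag{$**$}$$
Take $K=I(\eta)$ first. Then $F^m$ maps $I(\eta)$ into itself, and Lemma 2.2(b) gives $I(\eta)=X$. Since $F(X)=X$, statement $(**)$ now says that every wide continuum equals $X$. By Lemma 2.2(a), $X$ is not the union of two proper subcontinua.

Finally, $I(\lambda^n\eta)=F^n(X)=X$ for all $n\ge0$. For each $x\in X$, the closed set $\{\zeta\in S^1:x\in I(\zeta)\}$ thus contains a dense orbit, and so it is all of $S^1$. ∎

*Proof of Theorem 1.1.* Let $\Gamma$ be the closure of the graph of $\varphi^{-1}$ in $\overline G\times\overline{\mathbb D}$. It consists of that graph together with the pairs $(x,\eta)$ for which $x\in I(\eta)$.

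Suppose that the impressions are pairwise disjoint. Then $\Gamma$ is the graph of a map $\overline G\to\overline{\mathbb D}$, and this map is continuous because $\Gamma$ is compact. So (1) holds. If instead two impressions meet, Theorem 2.3 gives (2) and shows that every impression equals $X$.

It remains to see that (1) excludes (2). Under (1), the graph of the extension is $\Gamma$, so $\psi^{-1}(\eta)=I(\eta)$ for every $\eta$. Write $S^1$ as the union of two closed semicircles $J_1$ and $J_2$. The continua $I(J_i)=\psi^{-1}(J_i)$ cover $X$, and each misses the impression of the midpoint of the other semicircle. Hence $X$ is decomposable. ∎

This completes the proof of the main theorem. We finish with the two corollaries.

*Proof of Corollary 1.2.* The given arc is wide by Lemma 2.1. By Lemma 2.2(b), the continuum $X$ is a finite union of continuous images of an interval, so it is locally connected. Carathéodory's continuity theorem [P, Theorem 2.1] says that a conformal map of $\mathbb D$ onto a bounded domain with locally connected boundary extends continuously to $\overline{\mathbb D}$. Each impression is therefore a point, and so is not $X$. By Theorem 2.3 these points are distinct. Thus the extension of $\varphi$ maps $S^1$ homeomorphically onto $X$.

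If $X$ is arcwise connected, take any two landing rays and an arc in $X$ through their landing points. ∎

*Proof of Corollary 1.3.* If $x\in I(\eta)$ and $F^n(x)=x$ with $n\ge1$, then $x\in I(\lambda^n\eta)$ by $(*)$. Since $\lambda^n\eta\ne\eta$, Theorem 2.3 applies. ∎

## References

[D] A. Douady, *Systèmes dynamiques holomorphes*, Séminaire Bourbaki 1982/83, Astérisque **105–106** (1983), 39–63.

[G] E. Gomes, *Indecomposable continua and the Julia sets of polynomial-like mappings*, arXiv:2312.17447.

[H] M. R. Herman, *Construction of some curious diffeomorphisms of the Riemann sphere*, J. London Math. Soc. (2) **34** (1986), 375–384.

[JK] T. Jäger and A. Koropecki, *Poincaré theory for decomposable cofrontiers*, arXiv:1506.01096.

[MR] J. C. Mayer and J. T. Rogers, Jr., *Indecomposable continua and the Julia sets of polynomials*, Proc. Amer. Math. Soc. **117** (1993), 795–802.

[Mo] R. Moeckel, *Rotations of the closures of some simply connected domains*, Complex Variables Theory Appl. **4** (1985).

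[P] Ch. Pommerenke, *Boundary behaviour of conformal maps*, Springer, Berlin, 1992.

[PR] Ch. Pommerenke and B. Rodin, *Intrinsic rotations of simply connected regions. II*, Complex Variables Theory Appl. **4** (1985).

[R1] J. T. Rogers, Jr., *Is the boundary of a Siegel disk a Jordan curve?*, Bull. Amer. Math. Soc. (N.S.) **27** (1992), 284–287.

[R2] J. T. Rogers, Jr., *Intrinsic rotations of simply connected regions and their boundaries*, Complex Variables Theory Appl. **23** (1993).

[R3] J. T. Rogers, Jr., *Singularities in the boundaries of local Siegel disks*, Ergodic Theory Dynam. Systems **12** (1992), 803–821.

[Ru] N. E. Rutt, *Prime ends and indecomposability*, Bull. Amer. Math. Soc. **41** (1935), 265–273.
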